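# On comparison of waiting times in multi-server queues with Cox and Poisson input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross conjectured, and Rolski proved, that random fluctuations of the arrival rate cannot decrease the mean delay in a single-server queue. We ask what remains of this comparison with $k$ servers and general service times. We prove that the waiting time under any stationary ergodic Cox input of rate $\lambda$ is stochastically larger than under Poisson input of random rate $U\lambda$, with $U$ uniform on $[0,1]$. This is optimal: for no $k$ can $U$ be replaced by a stochastically larger variable. In particular, the Cox waiting time always dominates the Poisson one at rate $\lambda/4$. We also prove that at equal rates no comparison of means holds uniformly in $k$, even up to a constant factor. A sinusoidal modulation of fixed amplitude can multiply the mean delay by $O(k^{-1/2})$.

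## 1. Introduction

Fluctuating demand in a service system is usually modelled by a Cox, or doubly stochastic Poisson, arrival process. Such arrivals cluster more than Poisson arrivals of the same rate, and one expects clustering to increase congestion. Ross [13] made this a conjecture on the mean delay in the single-server queue, and Rolski [12] proved it. Heyman [7] showed that equality can occur, and that the analogous conjecture for loss systems is false.

Later work extended the comparison through convex and directionally convex orders. It covers single-server queues, and some systems with exponential service whose rate is concave in the queue length; see [4, 10, 11], and [9] for a recent account.

With several servers and general service times, however, the waiting time is not a convex function of the input. For renewal input, the usual variability comparisons are known to fail (cf. [16]). We know of no published bound of Ross's type that covers arbitrary Cox input, number of servers and service distribution. The problem we address is to find one, and to decide whether the original inequality survives at least approximately.

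Our first result is a comparison in the usual stochastic order which uses only monotonicity. Write $W(\lambda,x)$ for the waiting time of a typical job when the arrival intensity is $\lambda x(t)$, with $x$ of mean one. Write $W(\lambda)$ for the Poisson case. We show that
$$W(\lambda,x)\ \ge_{st}\ W(U\lambda),\qquad U\text{ uniform on }[0,1],$$
and that the uniform law cannot be improved, whatever the number of servers. The uniform variable comes from the ballot theorem for stationary processes [8, 15].

Our second result shows that the reduction of the rate cannot be traded for a constant factor. For $x(t)=1+\varepsilon\cos 2\pi t$ with a random phase and all large $k$, we find a rate and a two-point service distribution such that
$$\mathsf E W(\lambda,x)\le \frac{C}{\varepsilon\sqrt k}\,\mathsf E W(\lambda),$$
where $C$ is an absolute constant. The construction uses three known phenomena:

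- the occupancy of a periodic infinite-server queue is out of phase with its input [5];
- multi-server delays change character when the load crosses an integer [14];
- light-traffic delays are determined by the smallest congesting group of jobs [3].

**Paper organization.** Section 2 describes the model. Section 3 proves the stochastic comparison and its optimality. The periodic examples are built in Section 4, and Section 5 discusses extensions and open questions. The ballot inequality and one integral estimate are proved in the Appendix.

## 2. Model, notation and basic facts

**Cox input.** A *profile* is a measurable, non-negative, stationary and ergodic process $x=(x(t))_{t\in\mathbb R}$ with $\mathsf E x(0)=1$. Given $x$, jobs arrive as a Poisson process of intensity $\lambda x(t)$. Their service times are i.i.d. copies of a variable $S$ and are independent of the arrivals. A deterministic periodic function of mean one is regarded as a profile by giving it a uniform random phase.

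**The queue.** There are $k$ servers and the discipline is first come, first served. For finitely many jobs with arrival times $a_1\le a_2\le\cdots$ and service times $S_1,S_2,\dots$, the completion times satisfy
$$c_m=S_m+\max\{a_m,\ k\text{th largest of }c_1,\dots,c_{m-1}\},\tag{1}$$
where the $k$th largest of fewer than $k$ numbers is $-\infty$. The virtual waiting time at $t$ is
$$W_t=\big(k\text{th largest completion time of the jobs arrived before }t\ -\ t\big)^+ .$$

**Lemma 2.1.** *The completion times and $W_t$ do not decrease when a job is added. Nor do they decrease when the jobs arriving before $t$ are made to arrive later, in the same order and still before $t$.*

*Proof.* The $k$th largest entry of a list does not decrease when an entry is increased or added. Apply this inductively in (1). ∎

For an infinite past, $W_t$ is defined as the increasing limit obtained by including more and more earlier jobs. This is Loynes' construction [1].

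**The typical job.** Let $\mathsf P^0$ be the probability with density $x(0)$ with respect to $\mathsf P$. By the Campbell–Mecke formula, the waiting time of a typical job has the law of $W_0$ under $\mathsf P^0$. We denote a variable with this law by $W(\lambda,x)$, and by $W(\lambda)$ when $x\equiv1$. We set $W(0)=0$. By Lemma 2.1, $W(\lambda)$ is stochastically increasing in $\lambda$.

For a random variable $V$, the notation $W(V\lambda)$ stands for the corresponding mixture of stationary $M/G/k$ waiting times. We will also use the bound
$$\mathsf P(\mathrm{Poi}(m)\ge j)\le m^j/j!\le (em/j)^j,\qquad j\ge1.\tag{2}$$

## 3. Comparison of Cox input to Poisson input

**Proposition 3.1.** *For every $k$, every service distribution, every $\lambda>0$ and every profile $x$, we have $W(\lambda,x)\ge_{st}W(U\lambda)$. That is,*
$$\mathsf P\big(W(\lambda,x)>w\big)\ \ge\ \int_0^1\mathsf P\big(W(u\lambda)>w\big)\,du,\qquad w\ge0.\tag{3}$$

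*Proof.* Consider the smallest backward average of the profile,
$$Z=\inf_{s>0}\frac1s\int_{-s}^0x(t)\,dt .$$
By Lemma A.1, $\mathsf P^0(Z\ge u)\ge1-u$ for $0<u<1$. Thus $Z\ge_{st}U$ under $\mathsf P^0$, and in particular $Z>0$ almost surely.

Let $E_1<E_2<\cdots$ be a unit-rate Poisson process on $(0,\infty)$, and let $S_1,S_2,\dots$ be i.i.d. service times. Take these two sequences and $x$ to be independent. Under $\mathsf P^0$, the input before time $0$ can be realized by letting the $j$th most recent job have service time $S_j$ and arrive at $-T_j$, where
$$T_j=\inf\Big\{s:\ \lambda\int_{-s}^0x\ge E_j\Big\}.$$
By the definition of $Z$, we have $T_j\le E_j/(\lambda Z)$ for all $j$ simultaneously.

Move the $j$th job back to time $-E_j/(\lambda Z)$. By Lemma 2.1, this does not increase $W_0$. Given $Z=z$, the new input is Poisson of rate $z\lambda$ with i.i.d. service times. Hence $W(\lambda,x)\ge_{st}W(Z\lambda)$. The result follows from $Z\ge_{st}U$ and the monotonicity of $W(\cdot)$. ∎

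Integrating (3) gives
$$\mathsf EW(\lambda,x)\ge\frac1\lambda\int_0^\lambda \mathsf EW(v)\,dv .\tag{4}$$
The random factor can also be replaced by a deterministic one.

**Corollary 3.2.** *If $\lambda\mathsf ES<k$, then $W(\lambda,x)\ge_{st}W(\lambda/4)$.*

*Proof.* Fix $w\ge0$ and let $p=\mathsf P(W(\lambda/4)>w)$. In the queue of rate $\lambda/4$, the mean number of busy servers is $\lambda\mathsf ES/4<k/4$. A job waits only if all servers are busy, so $p\le1/4$.

The input of rate $j\lambda/4$ is a superposition of $j$ independent inputs of rate $\lambda/4$. By Lemma 2.1, its virtual waiting time is at least the maximum of theirs. Therefore $\mathsf P(W(j\lambda/4)>w)\ge1-(1-p)^j$. The right-hand side of (3) is then at least
$$\frac14\sum_{j=1}^3\big(1-(1-p)^j\big)=\frac{6p-4p^2+p^3}{4}\ge p .\qquad∎$$

The next result shows that Proposition 3.1 is optimal for each $k$ separately, already for constant service times.

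**Proposition 3.3.** *Fix $k\ge1$ and let $S\equiv1$. Let $V$ be a $[0,1]$-valued random variable such that $W(\lambda,x)\ge_{st}W(V\lambda)$ for all $\lambda<k$ and all profiles $x$. Then*
$$\mathsf EV^k\le \frac1{k+1}=\mathsf EU^k .$$
*In particular, if $V\ge_{st}U$, then $V$ is uniform.*

*Proof.* For $0<\eta\le1$, let $x$ have period $1+\eta$. In each period let it equal $(1+\eta)/\eta$ on an interval of length $\eta$, and zero elsewhere. Under $\mathsf P^0$ the origin is uniformly placed in one of these intervals, and the preceding interval ends before time $-1$. Hence $\int_{-1}^0x$ has the law of $(1+\eta)U$.

Let $N$ count the arrivals. We claim that, as $\lambda\to0$,
$$\mathsf P^0(W_0>0)=\mathsf P^0\big(N(-1,0)\ge k\big)+O(\lambda^{k+1}).\tag{5}$$
Clearly $N(-1,0)\ge k$ implies $W_0>0$. For the converse, feed the same jobs to a single-server queue. Its workload dominates the total work in the $k$-server queue. So if $W_0>0$, the single server is busy at time $0$. Let $j$ be the number of arrivals so far in its current busy period.

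- If $j\le k$, none of these jobs has waited in the $k$-server queue. Then $W_0>0$ forces $N(-1,0)\ge k$.
- If $j\ge k+1$, the busy period began after time $-j$, so $N[-j,0]\ge j$. Since $\int_{-j}^0x\le3j$, bound (2) shows that this case has probability at most $\sum_{j>k}(3e\lambda)^j$.

This proves (5), and the same argument applies to $x\equiv1$. Consequently
$$\mathsf P\big(W(\lambda,x)>0\big)=\frac{\lambda^k(1+\eta)^k}{k!\,(k+1)}+O(\lambda^{k+1}),\qquad 
\mathsf P\big(W(V\lambda)>0\big)=\frac{\lambda^k\,\mathsf EV^k}{k!}+O(\lambda^{k+1}).$$
Letting $\lambda\to0$ and then $\eta\to0$ gives the bound on $\mathsf EV^k$. Finally, two stochastically ordered variables in $[0,1]$ with the same $k$th moment have the same law. ∎

**Remark 3.4.** Taking $k=1$ and $V$ constant shows that the factor $1/4$ in Corollary 3.2 cannot be raised above $1/2$.

## 4. Periodic input with short and long jobs

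We now compare mean waiting times at the same arrival rate. Throughout this section, $x$ is a function of period $1$ and mean $1$, with $\frac12\le x\le\frac32$ and Lipschitz constant at most $L$. Put
$$\theta_k(x)=\int_0^1\exp\Big(-\tfrac14\sqrt k\,|x(u)-1|\Big)\,du .$$
As $k\to\infty$, this tends to the Lebesgue measure of $\{u\in[0,1]:x(u)=1\}$.

**Proposition 4.1.** *There is a constant $C(L)$ with the following property. For every such $x$ and every $k\ge\max(36,100L^2)$, there are a rate $\lambda$ and a two-point service distribution with $\lambda\mathsf ES<2$ such that $0<\mathsf EW(\lambda)<\infty$ and*
$$\mathsf EW(\lambda,x)\le C(L)\,\theta_k(x)\,\mathsf EW(\lambda).$$

### 4.1. Construction

Set
$$n=k-1,\qquad \delta=k^{-1/2},\qquad r=1+\delta,\qquad b=1-\delta .$$
Since $k\ge36$, we have $rx\le7/4$. For small $\sigma,\mu>0$, consider two independent Poisson streams:

- *short* jobs have service time $\sigma$ and intensity $rx(t)/\sigma$;
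- *long* jobs have service time $b$ and intensity $\mu x(t)$.

This is the model of Section 2 with $\lambda=r/\sigma+\mu$, where $S=b$ with probability $\mu/\lambda$ and $S=\sigma$ otherwise. The load is $r+\mu b<2$. Conditioning on the phase,
$$\mathsf EW(\lambda,x)=\int_0^1x(t)\,\mathsf EW_t\,dt .$$
The input is a thinning of that of a stable $M/G/k$ queue. So by Lemma 2.1 the system is almost surely empty at arbitrarily remote past times, and we may argue pathwise.

We will let $\sigma\to0$ along the sequence $2^{-j}$, and then let $\mu\to0$. The mechanism is as follows.

Under Poisson input, the short jobs need slightly more than one server. A backlog therefore forms whenever $n$ long jobs are present.

Under periodic input, such a backlog forms only when $x(t)>1/r$. But the mean number of long arrivals in the last $b$ time units is
$$\mu\Big(1-\int_t^{t+\delta}x\Big),$$
which is low when $x(t)$ is high. Raised to the power $n$, this suppresses the delay, except when $x(t)$ is within $O(k^{-1/2})$ of $1$.

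We write $A[s,t]$ for the work brought by short jobs during $[s,t]$, and $N[s,t]$ for the number of long arrivals.

### 4.2. The Poisson queue

**Lemma 4.2.** *For $x\equiv1$,*
$$\liminf_{\sigma\to0}\mathsf EW(\lambda)\ \ge\ e^{-4-\mu}\,e^{-\sqrt k}\,k^{-3/2}\,\frac{\mu^n}{n!}.$$

*Proof.* Suppose that at least $n$ long jobs arrive in $[-b+1/k,\,-1/k]$. None of them finishes before time $1/k$. All of them start before any short job that arrives in $(-1/k,0)$.

If $W_0<1/k$, those short jobs must all be finished by time $W_0$, and they have been served one at a time. Hence on this event
$$W_0\ge\min\big\{1/k,\ A(-1/k,0)-1/k\big\}.$$
The right-hand side is independent of the long jobs and tends in probability to $\delta/k=k^{-3/2}$. The event has probability at least $e^{-\mu}\mu^n(1-q)^n/n!$, where $q=\delta+2/k\le1/4$. It remains to note that
$$-n\log(1-q)\le k(q+q^2)\le\sqrt k+4 .\qquad∎$$

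### 4.3. The periodic queue

Define $m(u,\ell)=\max_{u\le v\le u+\ell}(rx(v)-1)^+$ and
$$\mathcal I=\int_0^1\!\!\int_0^b\ell^2\,m(u,\ell)\Big(1-\int_u^{u+\ell+\delta}x\Big)^{n-2}d\ell\,du .$$

**Lemma 4.3.** *For fixed $k$, as $\mu\to0$,*
$$\limsup_{\sigma\to0}\mathsf EW(\lambda,x)\ \le\ \frac{27}{2}\,\frac{\mu^n}{(n-2)!}\,\mathcal I+O(\mu^{n+1}).$$

*Proof.* Fix $t$ and put $T=k(2k+4)$. We use the same long arrivals for all values of $\sigma$.

*Step 1: a rough bound.* Let $V(v)$ be the total work in the system at time $v$. At the last instant before $v$ at which some server was idle, the total work was at most $k$. Since then, work has been removed at rate $k\ge3$. Hence, for $v\in[t-T,t]$,
$$W_v\le V(v)\le k+D(v)+M,\tag{6}$$
where
$$D(v)=\sup_{s\le v}\big(A[s,v]-2(v-s)\big),\qquad M=\sup_{u\ge0}\big(N[t-T-u,\,t]-u\big).$$

For an integer $j\ge0$, the event $M>j$ implies $N[t-T-i-1,\,t]\ge j+1+i$ for some integer $i\ge0$. By (2), for small $\mu$,
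$$\mathsf P(M>j)\le2\big(5\mu(T+1)\big)^{j+1}.$$
In particular
$$\mathsf E\big[(k+M)\mathbf 1\{M>n\}\big]=O(\mu^{n+1}),\tag{7}$$
uniformly in $t$.

For $\sigma\le1$ we have $\frac74(e^{\sigma/8}-1)/\sigma\le\frac14$. Thus $u\mapsto\exp\big(\frac18(A[t-u,t]-2u)\big)$ is a supermartingale, and $\mathsf P(D(t)>y)\le e^{-y/8}$. By (6), $W_t$ is square integrable, uniformly in $\sigma$ and $t$. Therefore
$$\limsup_{\sigma\to0}\mathsf EW(\lambda,x)\le\frac32\int_0^1\mathsf E\Big[\limsup_{\sigma\to0}W_t\Big]dt .\tag{8}$$

*Step 2: the short jobs become a fluid.* Put
$$e_\sigma=\sup_{u\ge0}\frac1{1+u}\Big|A[t-u,t]-r\int_{t-u}^tx\Big| .$$
The expression inside the absolute value is a martingale in $u$, with variance at most $7\sigma u/4$. Doob's inequality on the intervals $[0,2^i]$ gives $\mathsf Ee_\sigma^2=O(\sigma)$. Hence $e_\sigma\to0$ almost surely along $\sigma=2^{-j}$.

Below, $o(1)$ refers to this limit and is uniform over $[t-T,t]$. We have
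$$A[s,v]\le r\int_s^vx+2e_\sigma(1+t-s),\qquad s\le v\le t .\tag{9}$$
Since $rx\le7/4$, this gives $D(v)=o(1)$ on $[t-T,t]$. By (6) and (7), the event $M>n$ contributes $O(\mu^{n+1})$ to (8). From now on assume $M\le n$. Then at most $n$ long jobs arrive in $[t-T,t]$, and $V\le2k$ on this interval for small $\sigma$.

*Step 3: a nearly empty instant.* Let $Y(v)$ be the work of the short jobs in the system at time $v$. Suppose that at each time $v$ in $[s_0,s_1]$ at most $B(v)\le k$ long jobs are present. When a server is idle, $Y\le k\sigma$. When none is idle, at least $k-B$ servers work on short jobs. Looking at the last idle instant, if there is one, we obtain
$$Y(s_1)\le\max\Big\{Y(s_0)+A(s_0,s_1]-\int_{s_0}^{s_1}(k-B),\ \ k\sigma+\sup_{s_0\le s\le s_1}\Big(A[s,s_1]-\int_s^{s_1}(k-B)\Big)\Big\}.\tag{10}$$

By the choice of $T$, some interval $(g,g+2k+4)\subset[t-T,t]$ contains no long arrival. The jobs present at time $g$ are served at total rate at least one until they have all left. So they have left by time $g+2k$. Apply (10) with $s_0=g+2k$, $s_1=t_0:=s_0+3$ and $B=0$. By (9) we get $Y(t_0)=o(1)$, and no long job is present at $t_0$.

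*Step 4: the last long jobs.* At most $n=k-1$ long jobs are present at any time in $[t_0,t]$. While a job arriving in this interval waits, some server must therefore be working on an earlier short job. Thus $W_v\le Y(v)$ on $[t_0,t]$.

If fewer than $n$ long jobs arrive in $(t_0,t]$, we may take $k-B=2$ in (10). Since $rx<2$, this gives $W_t=o(1)$.

Otherwise let $a_1<\dots<a_n$ be their arrival times. The same argument gives $Y=o(1)$ on $[t_0,a_n)$, so the first long job leaves by time $a_1+b+o(1)$. Let $J=[a_n,a_1+b]$, which may be empty. Outside a set of measure $o(1)$, we may take $k-B=2-\mathbf 1_J$. By (9) and (10),
$$\limsup_{\sigma\to0}W_t\le F(t;a_1,a_n):=\sup_{s\le t}\int_s^t\big(rx(v)-2+\mathbf 1_J(v)\big)\,dv .$$

If $J$ is empty, then $F=0$. Otherwise write $J=[u,u+\ell]$. As a function of $t$, $F$ vanishes before $u$ and never exceeds $\ell\,m(u,\ell)\le3\ell/4$. After $u+\ell$ it decreases at rate at least $1/4$ until it reaches zero. Hence
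$$\int_{\mathbb R}F(t;a_1,a_n)\,dt\le4\ell^2m(u,\ell).$$

*Step 5: summation.* On $\{M\le n\}$, bound $\limsup W_t$ by the sum of $F(t;a_1,a_n)$ over all increasing $n$-tuples of long arrivals. Use the variables $u=a_n$ and $\ell=a_1+b-a_n$. By the Mecke formula and periodicity, the expectation of this sum, integrated over $t\in[0,1]$, is at most
$$\frac{\mu^n}{(n-2)!}\int_0^1\!\!\int_0^b x(u)\,x(u+\ell-b)\Big(\int_{u+\ell-b}^ux\Big)^{n-2}4\ell^2m(u,\ell)\,d\ell\,du .$$
Since $x$ has period $1$ and mean $1$,
$$\int_{u+\ell-b}^ux=1-\int_u^{u+\ell+\delta}x .$$
The bound $x\le3/2$ and (8) complete the proof. ∎

*Proof of Proposition 4.1.* By Lemma A.2, $\mathcal I\le C_1(L)\,e^{-\sqrt k}k^{-7/2}\theta_k(x)$. Combining this with Lemmas 4.2 and 4.3,
$$\limsup_{\mu\to0}\ \limsup_{\sigma\to0}\ \frac{\mathsf EW(\lambda,x)}{\mathsf EW(\lambda)}
\le\frac{27}2\,e^4\,C_1(L)\,\frac{n(n-1)}{k^2}\,\theta_k(x).$$
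It suffices to choose $\mu$ small and then $\sigma$ small. The mean $\mathsf EW(\lambda)$ is positive by Lemma 4.2 and finite by (6). ∎

### 4.4. Examples

**Corollary 4.4.** *There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le\frac12$, $k\ge1000$ and $x(t)=1+\varepsilon\cos2\pi t$. Then for some $\lambda$ and some two-point service distribution,*
$$\mathsf EW(\lambda,x)\le\frac{C}{\varepsilon\sqrt k}\,\mathsf EW(\lambda).$$
*The same bound, with $2C$ in place of $C$, holds for some profile that is a function of a finite irreducible Markov chain and takes values in $[1-\varepsilon,1+\varepsilon]$.*

*Proof.* We may take $L=\pi$. The function $|\cos2\pi u|$ is at least four times the distance from $u$ to its nearest zero. Hence $\theta_k(x)\le4/(\varepsilon\sqrt k)$, which gives the first statement.

Now fix $k$, $\lambda$ and $S$ as above. For $m\ge2$, let $X_m$ be the stationary chain on $\mathbb Z/m\mathbb Z$ that jumps by $+1$ at rate $m$. Put $x_m(t)=x(X_m(t)/m)$, which is a profile. By the law of large numbers and Skorokhod's representation, we may assume that $x_m$ converges almost surely, locally uniformly, to $x$ with a uniform phase.

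Realize all these inputs as thinnings of one marked Poisson input of rate $3\lambda/2$. The queue fed by this larger input has finite mean wait and is empty at some time $-\tau<0$. By Lemma 2.1, all the thinned queues are then empty at $-\tau$, and their waits are dominated by its wait.

For large $m$, the arrivals in $[-\tau,0]$ under $x_m$ and under $x$ coincide. Dominated convergence gives $\mathsf EW(\lambda,x_m)\to\mathsf EW(\lambda,x)$. ∎

Thus there is no $c>0$ for which $\mathsf EW(\lambda,x)\ge c\,\mathsf EW(\lambda)$ holds in all multi-server queues. This remains so for Markov-modulated intensities within any prescribed relative distance of their mean.

## 5. Applications and further research

### 5.1. Other monotone systems

The proof of Proposition 3.1 uses just one property of $W_0$. It is a function of the ages $T_j$ and the marks $S_j$ of the past jobs which is non-increasing in every $T_j$. Inequality (3) therefore holds for every measurable functional with this property. Examples are:

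- the number of jobs that an arrival finds in an infinite-server queue;
- a shot noise with non-negative marks and non-increasing response;
- the time needed to clear the jobs already present, in a network that is monotone in the sense of [2].

The independence of the marks from each other is not needed either. It is enough that their sequence, indexed backwards from the typical job, be independent of the arrivals.

### 5.2. Further research

Let $\rho_k$ be the infimum of $\mathsf EW(\lambda,x)/\mathsf EW(\lambda)$ over all profiles and all stable $k$-server queues with finite, positive Poisson mean wait. Rolski's theorem gives $\rho_1=1$, and Corollary 4.4 gives $\rho_k=O(k^{-1/2})$. We do not know the exact order of $\rho_k$. Bound (4) does not decide whether $\rho_k>0$ for each fixed $k\ge2$.

The examples of Section 4 are in very light traffic and have highly variable service times. The effect of such variability on multi-server delays is studied in [6]. The examples also use the negative correlation of a periodic profile at half a period. They say nothing about positively correlated profiles, such as a two-state Markov chain.

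Finally, the best constant factor in Corollary 3.2 lies between $1/4$ and $1/2$, and we have not determined it.

## Appendix

The first lemma is a form of the classical ballot theorem [8, 15]. We include the short proof, which is the rising sun argument.

**Lemma A.1.** *Let $x$ be a profile and $Z=\inf_{s>0}s^{-1}\int_{-s}^0x$. Then*
$$\mathsf E\big[x(0)\mathbf 1\{Z\ge u\}\big]\ge1-u,\qquad 0<u<1 .$$

*Proof.* Let $f(t)=\int_0^t(x(s)-u)\,ds$. By the ergodic theorem, $f(t)/t\to1-u>0$ as $t\to\pm\infty$. Hence $\bar f(t)=\sup_{s\le t}f(s)$ is finite. It is locally absolutely continuous, because
$$0\le\bar f(t)-\bar f(s)\le\int_s^tx,\qquad s\le t .$$

The set $H=\{t:f(t)=\bar f(t)\}$ is stationary jointly with $x$, and $0\in H$ exactly when $Z\ge u$. Off $H$, the function $\bar f$ is locally constant. At a point of $H$, the difference $\bar f-f$ has a minimum. So $\bar f'=f'\le x$ at almost every point of $H$. Consequently
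$$\frac1t\int_0^tx\,\mathbf 1_H\ \ge\ \frac{\bar f(t)-\bar f(0)}t\ \ge\ \frac{f(t)-\bar f(0)}t,\qquad t>0 .$$
Let $t\to\infty$ and apply the ergodic theorem to the left-hand side. ∎

**Lemma A.2.** *In the setting of Section 4, for $k\ge\max(36,100L^2)$,*
$$\mathcal I\le C_1(L)\,e^{-\sqrt k}\,k^{-7/2}\,\theta_k(x).$$

*Proof.* Put $y=x(u)-1$ and $z=y+L\ell+\delta$. Then $m(u,\ell)\le r z^+$, so we may assume $z>0$. We also have
$$\int_u^{u+\ell+\delta}x\ \ge\ \delta(1+y)-\frac{L\delta^2}2+\frac\ell2 .$$
Use $1-v\le e^{-v}$ with the exponent $n-2=k-3$, and substitute $y=z-L\ell-\delta$. Since $k\delta^2=1$ and $k-3\ge k/2$, we get
$$\Big(1-\int_u^{u+\ell+\delta}x\Big)^{n-2}\le e^{2+L/2}\,e^{-\sqrt k}\exp\Big(-\frac{\sqrt k\,z}2+\sqrt k\,L\ell-\frac{k\ell}4\Big).$$

Next, $ze^{-\sqrt kz/4}\le2/\sqrt k$. Also $z\ge|y|-L\ell-\delta$ whenever $z>0$. Therefore
$$z\,e^{-\sqrt kz/2}\le\frac{2e^{1/4}}{\sqrt k}\,e^{-\sqrt k|y|/4}\,e^{\sqrt kL\ell/4}.$$

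Since $\sqrt k\ge10L$, we have $\frac54\sqrt kL-\frac k4\le-\frac k8$. The integrand of $\mathcal I$ is thus at most a constant depending on $L$ times
$$k^{-1/2}\,e^{-\sqrt k}\;e^{-\sqrt k|x(u)-1|/4}\;\ell^2e^{-k\ell/8}.$$
The result follows from $\int_0^\infty\ell^2e^{-k\ell/8}\,d\ell=1024\,k^{-3}$. ∎
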